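\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\relu}{ReLU}
\DeclareMathOperator{\spn}{span}

\title{Pivots and the size of ReLU networks\\ with two hidden layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two hidden ReLU layers suffice to compute the maximum of $n$ numbers exactly.
The known networks have at least exponential size, whereas the best published lower bound is quadratic.
We rule out polynomial size for networks with boundedly many pivots, meaning that the input of each neuron of the second layer becomes a sum of univariate functions once boundedly many variables are fixed.
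Weights and biases are arbitrary real numbers.

One pivot is enough to approximate the maximum with $O(n^2)$ neurons.
We show that a network with one pivot, of any size, can compute it exactly if and only if $n\le 4$.
With $k$ pivots, we show that size $\exp(\Omega_k(n^{1/2^k}))$ is necessary.

Both results are proved for all Lov\'asz extensions, in terms of their degree, so they also apply to the median and to sorting.
The problem with no restriction on the pivots remains open.
\end{abstract}

\section{Introduction}

\subsection*{The maximum in two hidden layers}

Write $\relu(y)=\max(0,y)$.
In this paper, a \textit{network} is a ReLU network with two hidden layers, an affine output, and arbitrary real weights and biases.
Connections that skip a layer are allowed.
The \textit{size} of a network is its number of hidden neurons.

Hertrich, Basu, Di Summa and Skutella conjectured in \cite{HBDS} that the maximum of $n$ numbers requires $\lceil\log_2 n\rceil$ hidden layers.
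This was disproved in \cite{BBHSY}, and Brunck, Hertrich, Rue\ss, Stade and Yehudayoff \cite{BHRSY} recently showed that two hidden layers suffice for every continuous piecewise linear function.
The remaining question is the size.
For the maximum, Zimmermann \cite{Zim} gives a network of size $2^{O(n\log n)}$, and Safran \cite{Saf1} proves a lower bound of order $n^2$.
Exponential lower bounds for two hidden layers are known for specially constructed functions, see \cite{Saf2}, but they do not apply to the maximum or to the median.

Stronger obstructions for the maximum are known in restricted models.
Those of \cite{HHL,AHM} restrict the denominators of the weights.
Those of \cite{HBDS,GHL} require every neuron to be linear on the regions of the braid arrangement.
Here we place no condition on the weights or on the breakpoints, and restrict only the wiring.

\begin{defin}
A set $K\subseteq[n]$ is a \textit{pivot set} for a neuron of the second layer if every first-layer neuron that feeds it involves at most one variable $x_t$ with $t\notin K$.
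A network \textit{has $k$ pivots} if each neuron of its second layer has a pivot set of size at most $k$.
Different neurons may use different pivot sets.
\end{defin}

We state our results for \textit{Lov\'asz functions}, also called Lov\'asz extensions.
These are the functions
$$F(x)=\sum_{\emptyset\neq J\subseteq[n]} a_J\max_{j\in J}x_j\, ,\qquad a_J\in\R\, .$$
The \textit{degree} of $F$ is the largest size of a set $J$ with $a_J\neq0$.
Support functions of generalized permutahedra are of this form, see \cite{ABD}.
So is the $j$-th largest of $n$ numbers, for which $a_{[n]}=\pm\binom{n-1}{j-1}$.
Hence every order statistic has degree $n$.

\subsection*{Networks with one pivot}

The most natural network for the maximum has one pivot:
\begin{equation}\label{eq:approx}
\sum_{i}\relu\Big(x_i-\alpha\sum_{j}\relu(x_j-x_i)\Big)\, .
\end{equation}
This is essentially the approximation of Safran, Reichman and Valiant \cite{SRV}.
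On $[0,1]^n$ it equals the maximum whenever the two largest coordinates differ by at least $1/\alpha$.
Our first result says that no number of further neurons with one pivot can make it exact, once $n\geq5$.

\begin{thm}[Lov\'asz functions computed with one pivot]\label{thm:one}
A Lov\'asz function is computed on $[0,1]^n$ by a network with one pivot if and only if its degree is at most $4$.
\end{thm}

The positive part is an identity of Bakaev, Brunck, Hertrich, Stade and Yehudayoff \cite{BBHSY}.
The same threshold occurs for networks that conform to the braid arrangement, see \cite{HBDS,GHL}.
Those results do not apply here, because neurons such as the ones in \eqref{eq:approx} break along exponentially many other hyperplanes, and these breaks may cancel.

\subsection*{Networks with several pivots}

Our second result bounds the degree in terms of the size and the number of pivots.

\begin{thm}[Size of networks with $k$ pivots]\label{thm:many}
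There is an absolute constant $C$ with the following property.
If a network of size $s\geq1$ with $k\geq1$ pivots computes on $[0,1]^n$ a Lov\'asz function of degree $\delta\geq2$, then
$$\delta\le\big(Ck^2\log(s\delta)\big)^{2^k}\, .$$
\end{thm}

\begin{cor}\label{cor:order}
Consider networks with $k$ pivots that compute the maximum, the median, or any other order statistic of $n$ numbers, or that sort $n$ numbers.
For fixed $k$, their size is $\exp(\Omega_k(n^{1/2^k}))$.
For $k\le\frac12\log_2\log_2 n$, their size is superpolynomial in $n$.
\end{cor}

To prove Theorem \ref{thm:many}, we decompose each neuron into its local cones, taken for generic values of its pivots.
If the cones with a given apex do not cancel, their sum breaks along a hyperplane that involves almost all variables.
A Lov\'asz function has no such break, so neurons with other pivots must cancel it.
We show that a small network cannot do this, unless some pivot affects only a few coordinates of the apex.
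That pivot can then be removed, and we repeat the argument.

We stress that we do not decide whether the maximum has an unrestricted network of polynomial size.
Remark \ref{rem:open} describes what is missing.

This paper is organized as follows.
Section \ref{sec:prelim} collects the tools: germs of networks, flag invariants of step functions, and two lemmas on polynomials.
Theorem \ref{thm:one} is proved in Section \ref{sec:one}, and Theorem \ref{thm:many} in Section \ref{sec:many}.

\section{Preliminaries}\label{sec:prelim}

We write $\one[\,\cdot\,]$ for an indicator, and $x_K$ for the coordinates of $x$ indexed by $K$.
A \textit{form} is a linear form, and \textit{homogeneous} means positively homogeneous of degree one.

\subsection{Shallow functions and germs of networks}

A function is \textit{shallow} if it is an affine function plus a linear combination of absolute values of affine functions.
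The \textit{kink} of a piecewise linear function across a hyperplane is the jump of its derivative in a fixed transversal direction.

A continuous piecewise linear function on a plane is shallow if and only if its kink is constant along every line, since constant kinks can be subtracted one at a time.
Thus a function on a plane that is shallow near every point is shallow.
It also follows that $\max(z_1,z_2,z_3)$ is not shallow on the plane $z_1+z_2+z_3=0$, an observation that goes back to \cite{MB}.

The next two lemmas are standard reductions, compare \cite{HBDS,Saf1}.
In both, a network of size $s$ with $k$ pivots computes on $[0,1]^n$ a Lov\'asz function $F$ of degree $\delta$, up to an additive constant.

\begin{lm}\label{lm:restrict}
For each $1\le m\le\delta$, some network of size at most $s$ with $k$ pivots computes on $[0,1]^m$ a Lov\'asz function of degree $m$, up to an additive constant.
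\end{lm}

\begin{lm}\label{lm:germ}
On all of $\R^n$ we have
\begin{equation}\label{eq:germ}
F=g+\sum_{r=1}^{s}c_r\relu(f_r)\, ,\qquad f_r=\lambda_r+\sum_{\ell\in E_r}a_{r,\ell}\,|\ell|\, ,
\end{equation}
where $g$ is homogeneous and shallow, and each $E_r$ is a set of at most $s$ forms.
There are sets $K_r$ of size at most $k$ such that each $\ell\in E_r$ involves at most one variable outside $K_r$.
The forms $\lambda_r$, and all forms that appear inside absolute values in $f_r$ or in $g$, vanish at $(1,\dots,1)$.
\end{lm}

\begin{proof}[Proof of Lemma \ref{lm:restrict}]
Fixing a variable increases neither the size nor the number of pivots.
Take $J$ of size $\delta$ with $a_J\ne0$, and set the other variables to $0$.
The coefficient of $\max_{j\in J}x_j$ is still $a_J$, so we may assume that $n=\delta$.
Setting $x_n=0$, or $x_n=1$, gives $\max_{j<n}x_j$ the coefficient $a_{[n-1]}+a_{[n]}$, or $a_{[n-1]}$.
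One of these is non-zero, and we iterate.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:germ}]
Choose a generic point $p$ on the diagonal of the cube.
Then every neuron whose input vanishes at $p$ has an input that vanishes along the diagonal near $p$.
Near $p$, each of the other neurons outputs either zero or its input.
Since $F(p+x)-F(p)=F(x)$, we obtain \eqref{eq:germ} for small $x$, and then for all $x$ by homogeneity.
\end{proof}

\subsection{Step functions and flags}

A \textit{step function} on $\R^n$ is a function, with values in a real vector space, that depends only on the signs of finitely many forms.
We disregard its values on finite unions of hyperplanes.
The gradient of a homogeneous piecewise linear function is an example.
A step function is \textit{null} if it is a finite sum of step functions, each invariant under all translations along some line.
We write $\phi\equiv\psi$ if $\phi-\psi$ is null.

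Let $K\subseteq[n]$.
A \textit{section} over $K$ is a family $u=(u_t)_{t\notin K}$ of forms in $x_K$.
It gives coordinates $(x_K,y)$ on $\R^n$, where $y_t=x_t-u_t$.
In these coordinates, define
$$\phi_u(x_K,y)=\lim_{\varepsilon\to0^+}\phi(x_K,\varepsilon y)\, .$$
This is a finite sum of products $w(x_K)\psi(y)$ of step functions.

A \textit{flag} is an ordered basis $L=(\ell_1,\dots,\ell_n)$ of forms.
For $\sigma\in\{\pm1\}^n$ and small $\varepsilon>0$, let $p_\sigma$ be the point with $\ell_j(p_\sigma)=\sigma_j\varepsilon^j$, and set
$$\langle\phi,L\rangle=\sum_\sigma\sigma_1\cdots\sigma_n\,\phi(p_\sigma)\, .$$
The \textit{level} of a non-zero form $\sum_j c_j\ell_j$ is the least $j$ with $c_j\neq0$.
Its sign at $p_\sigma$ is the sign of $c_j\sigma_j$.
Hence $\langle\phi,L\rangle=0$ unless every level is attained by one of the forms that define $\phi$.
Up to sign, $\langle\phi,L\rangle$ depends only on the spaces $U_j=\spn(\ell_j,\dots,\ell_n)$.
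If $L_K$ and $L_y$ are flags in the variables $x_K$ and $y$, then
\begin{equation}\label{eq:concat}
\langle\phi,(L_K,L_y)\rangle=\langle\phi_u,(L_K,L_y)\rangle\, .
\end{equation}

These pairings are versions of the Hadwiger invariants, see \cite{JT}, and related boundary maps are used for the upper bounds in \cite{BHRSY,Zim}.
The next three lemmas are classical in substance.
The first is a fiberwise form of Brion's decomposition \cite{Brion}, which we derive from the relations of Varchenko and Gelfand \cite{VG}.

\begin{lm}\label{lm:brion}
For all but finitely many sections $u$ over $K$ the function $\phi_u$ is null, and the sum of the remaining $\phi_u$ is equivalent to $\phi$.
If $\phi=w(x_K)\psi(y')$ in the coordinates of a section $u'$, then $\phi_u$ is null for every $u\neq u'$.
\end{lm}

\begin{lm}\label{lm:null}
A step function is null if and only if it pairs to zero with every flag.
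A sum of products $w(x_K)\psi(y)$ is null if it pairs to zero with every flag $(L_K,L_y)$.
\end{lm}

\begin{lm}[Exchange]\label{lm:exchange}
Suppose that $\langle\phi,L\rangle\ne0$, and let $j<n$.
For some $a\in\R$, replacing $(\ell_j,\ell_{j+1})$ by $(\ell_{j+1},\ell_j+a\ell_{j+1})$ gives a flag whose pairing with $\phi$ is non-zero.
\end{lm}

\begin{proof}[Proof of Lemma \ref{lm:brion}]
Step functions are spanned by the products $w(x_K)\prod_{j\le m}\one[\ell_j>0]$.
Suppose that a non-trivial combination $\ell_0=\sum_jc_j\ell_j$ is a form in $x_K$.
Then $\prod_{c_j\ne0}\one[c_j\ell_j<0]=0$ where $\ell_0\geq0$, and $\prod_{c_j\neq0}\one[c_j\ell_j>0]=0$ where $\ell_0<0$.
Expanding these relations writes our product in terms of shorter ones.
So we may assume that $\phi$ is such a product, with $\ell_1,\dots,\ell_m$ independent modulo the forms in $x_K$.

If $m<n-|K|$, then all $\ell_j$ vanish on a non-zero vector with $x_K=0$, so $\phi$ and all $\phi_u$ are null.
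If $m=n-|K|$, the equations $\ell_j=0$ define a section $u$, and $\phi_u=\phi$.
For any other section some factor becomes a function of $x_K$, and the result is null.
This proves the first claim.
The second follows from the same computation, after writing $\psi$ in terms of products of indicators of independent forms in $y'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:null}]
A step function that is invariant along a line is defined by forms that vanish on this line.
These forms miss some level, so all pairings vanish.

For the converse we use induction on $n$, the case $n=0$ being trivial.
Apply Lemma \ref{lm:brion} with $K=\{1\}$.
We have
$$\phi_u=\one[x_1>0]\psi^+(y)+\one[x_1<0]\psi^-(y)\equiv\one[x_1>0](\psi^+-\psi^-)(y)\, .$$
By \eqref{eq:concat}, all pairings of $\psi^+-\psi^-$ vanish.
So it is null, and so is $\phi_u$.

For the last claim, note that a product with a null factor is null.
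We may therefore take the sum to be $\sum_jw_j\psi_j$, with real-valued $w_j$ that are independent modulo null functions.
By the first claim, $\sum_j\langle\psi_j,L_y\rangle w_j$ is null for each $L_y$.
Thus all $\langle\psi_j,L_y\rangle$ vanish, and each $\psi_j$ is null.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:exchange}]
Evaluate $\phi$ at the point with $(\ell_j,\ell_{j+1})=\varepsilon^j(b,b')$ and $\ell_i=\sigma_i\varepsilon^i$ for the other $i$, and take the signed sum over these $\sigma_i$.
This gives a step function of $(b,b')\in\R^2$, whose jumps around the origin add up to zero.
Up to sign, the two jumps on the line $b'=0$ add up to $\langle\phi,L\rangle$.
Likewise, the two jumps on the line $b+ab'=0$ add up to the pairing with the new flag.
\end{proof}

\subsection{Two lemmas on polynomials}

In the first lemma, polynomials in the variables $T_t$ may have arbitrary real exponents.
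To \textit{eliminate} a variable means either to set it to $1$, or to extract the coefficient of one of its powers.

\begin{lm}\label{lm:pure}
Let $P=\sum_{r}Q_r\prod_{t\notin J_r}\big(T_t^{a_{r,t}}-T_t^{b_{r,t}}\big)$ be non-zero, where $Q_r$ involves only the variables indexed by $J_r$.
Let $\Psi\geq\sum_r2^{|J_r|}$.
Among any family of more than $\log_{3/2}\Psi$ disjoint sets of variables, there is a set $W$ such that eliminating the variables outside $W$, in a suitable way, turns $P$ into
$$c\prod_{t\in W}\big(T_t^{\alpha_t}-T_t^{\beta_t}\big)\, ,\qquad c\neq0,\quad\alpha_t\neq\beta_t\, .$$
\end{lm}

\begin{lm}\label{lm:good}
Let $(u_t)$ be a finite family of forms in $x_1,\dots,x_h$, such that each variable appears in more than $h^2D$ of them.
Then there is a set $W$ of $hD$ indices such that $(x_1\cdots x_h)^D$ has a non-zero coefficient in $\prod_{t\in W}u_t$.
\end{lm}

\begin{proof}[Proof of Lemma \ref{lm:pure}]
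Call $\sum_r2^{|J_r|}$ the weight of the expression.
We eliminate variables one set after another, always keeping the polynomial non-zero.
To treat $T_t$, write $P=\sum_eT_t^eP_e$.

If $\sum_eP_e\ne0$, set $T_t=1$.
Only the summands with $t\in J_r$ survive, so the weight is at least halved.

Otherwise, suppose that three of the $P_e$ are non-zero.
A summand with $t\notin J_r$ contributes to at most two of them, and a summand with $t\in J_r$ contributes half of its weight to each.
So one of the three has at most $2/3$ of the weight, and we keep it.

In the remaining case $P=(T_t^\alpha-T_t^\beta)P_\alpha$, and we keep $P_\alpha$ without increasing the weight.

The weight never drops below $1$, so the first two cases occur at most $\log_{3/2}\Psi$ times.
Hence only the third case occurs in some set $W$.
When we reach $W$, the polynomial is $\prod_{t\in W}(T_t^{\alpha_t}-T_t^{\beta_t})$ times a non-zero polynomial in the other variables, and we extract a monomial of the latter.
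\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:good}]
Choose disjoint subfamilies $B_1,\dots,B_{hD}$ in turn, each a basis of the span of the forms not used before.
These spans decrease, and every variable still appears in the last one.
So the last span contains a form $\ell$ with no zero coefficient.
The coefficient of $(x_1\cdots x_h)^D$ in $\ell^{hD}$ is non-zero, and $\ell^{hD}$ is a combination of products with one factor from each $B_j$.
\end{proof}

\section{Main theorem on one pivot}\label{sec:one}

We start with the identity from \cite{BBHSY}.
For $i\in\{1,2\}$ and $j\in\{3,4\}$, let
\begin{align*}
P_i&=\max\big(x_1+x_2,\ \max(x_i,x_3)+\max(x_i,x_4)\big)\, ,\\
P_j&=\max\big(x_3+x_4,\ \max(x_j,x_1)+\max(x_j,x_2)\big)\, ,\\
R_{ij}&=\max\big(x_3+x_4,\ x_i+\max(x_{3-i},x_j)\big)\, ,
\end{align*}
and let $Q=\max(x_1+x_2,x_3+x_4)$.
Each of these functions is computed with one pivot, and
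$$2\max(x_1,x_2,x_3,x_4)=P_1+P_2+P_3+P_4+Q-R_{13}-R_{14}-R_{23}-R_{24}\, .$$
Indeed, by symmetry we may assume that $x_1$ is largest.
Then $P_1=2x_1$, $P_3=R_{13}$, $P_4=R_{14}$ and $P_2=R_{23}=R_{24}=Q$.

\begin{proof}[Proof of Theorem \ref{thm:one}]
The identity above covers all degrees up to $4$.
Suppose that a Lov\'asz function of larger degree is computed with one pivot.
By Lemmas \ref{lm:restrict} and \ref{lm:germ}, we may assume that $n=5$, that $a_{[5]}=1$, and that, up to a linear function,
\begin{equation}\label{eq:five}
F=\sum_rc_r|f_r|\, ,\qquad f_r=\sum_{t\neq i_r}\varphi_{r,t}(x_t-x_{i_r})\, .
\end{equation}
Here $\varphi_{r,t}(y)$ equals $a^+_{r,t}y$ for $y\geq0$ and $a^-_{r,t}y$ for $y\le0$.
The shallow summands are included in \eqref{eq:five} as terms with $f_r$ linear and with pivot $i_r=4$.

Let $Z=\{1,2,3\}$, and let $z$ range over the plane $z_1+z_2+z_3=0$.
For $i_r\in Z$, set $\bar f_r(z)=\sum_{t\in Z\setminus\{i_r\}}\varphi_{r,t}(z_t-z_{i_r})$.
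For signs $\sigma=(\sigma_4,\sigma_5)$, define
$$A^\sigma=\{r: i_r\in Z,\ a_{r,4}^{\sigma_4}=a_{r,5}^{\sigma_5}=0\}\, ,\qquad
B^\sigma=\{r: i_r\in Z,\ a_{r,4}^{\sigma_4}=-a_{r,5}^{\sigma_5}\neq0\}\, .$$
We compute the function
$$G=\sum_\sigma\sigma_4\sigma_5\sum_{r\in A^\sigma\cup B^\sigma}c_r|\bar f_r|$$
in two ways, modulo shallow functions.

\smallskip
\textit{Step 1: the sets $A^\sigma$ contribute $\max(z_1,z_2,z_3)$.}
Fix generic values $x_4,x_5$ with signs $\sigma$, and view \eqref{eq:five} as an identity in $z$ near $0$.
If $i_r\notin Z$, then $f_r$ is affine there.
If $i_r\in Z$ and $r\notin A^\sigma$, then $f_r$ does not vanish there.
In both cases $|f_r|$ is shallow.
So $\sum_{r\in A^\sigma}c_r|\bar f_r|$ agrees with the germ of $F$, modulo shallow functions.

The germ of $\max_{j\in J}x_j$ is $\max(z_1,z_2,z_3)$ if $J\supseteq Z$ and $\sigma_t=-1$ for all $t\in J\setminus Z$.
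It is shallow otherwise.
Only $J=[5]$ survives the signed sum over $\sigma$.

\smallskip
\textit{Step 2: each set $B^\sigma$ contributes a shallow function.}
Let $e=\sigma_4$, and consider
$$G_e(z)=\sum_{r\in B^\sigma}c_r\,\big|\bar f_r(z)+a_{r,4}^{\sigma_4}e\big|\, .$$
We claim that $G_e$ is shallow near every point $z^0$.
This is clear if $z^0=0$, where no summand vanishes.
It is also clear if the coordinates of $z^0$ are distinct, as each $\bar f_r$ is then linear near $z^0$.

Suppose that $z^0\neq0$ and $z^0_i=z^0_j$.
The pairs $(x_4,x_5)$ such that $x_4-x_5=e$, and such that $x_4-z_i^0$ and $x_5-z_i^0$ have signs $\sigma$, form a non-empty open interval of a line.
Fix a generic such pair, and view \eqref{eq:five} as an identity in $z$ near $z^0$.
Only the coordinates $i$ and $j$ are tied, so $F$ is shallow there, and so are all terms with $i_r\notin\{i,j\}$.

Consider now the terms with $i_r\in\{i,j\}$.
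Those outside $A^\sigma\cup B^\sigma$ do not vanish, by genericity, so they are shallow.
Those in $A^\sigma$ equal $c_r|\bar f_r|$, and a homogeneous piecewise linear function on a plane is shallow near any non-zero point.
Therefore the sum of those in $B^\sigma$ is shallow near $z^0$.
These are the summands of $G_e$ with $i_r\in\{i,j\}$.
In its other summands $\bar f_r$ is linear near $z^0$, so the claim follows.

Thus $G_e$ is shallow, and so is $\lim_{\mu\to\infty}G_e(\mu z)/\mu=\sum_{r\in B^\sigma}c_r|\bar f_r(z)|$.

\smallskip
\textit{Step 3: $G$ is shallow.}
Write $G=G_1+G_2+G_3$, where
$$G_i=\sum_{r:\,i_r=i}c_r\epsilon_r|\bar f_r|\, ,\qquad
\epsilon_r=\sum_\sigma\sigma_4\sigma_5\,\one[a_{r,4}^{\sigma_4}+a_{r,5}^{\sigma_5}=0]\, .$$
Fix $i$, and a point $z^0$ at which $z^0_i$ differs from the other two coordinates.
We show that $G_i$ has no kink across the ray through $z^0$.
Take a vector $v$ transversal to this ray, and substitute $z=z^0+wv$, $x_4=z_i+y_4$ and $x_5=z_i+y_5$ in \eqref{eq:five}, for $(w,y)$ near $0$.

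For a germ $h(w,y)$ and generic $y$, let $S(h,y)$ be the sum of the kinks of $h(\,\cdot\,,y)$ that lie on planes of the form $w=\gamma(y_4-y_5)$, with $\gamma\in\R$, along which $h$ breaks.
This is linear in $h$.
We evaluate it on each summand of \eqref{eq:five}.

\begin{itemize}
\item The germ of $\max_{j\in J}x_j$ is a function of $w$ plus a function of $y$.
So $S(F,y)$ is constant.

\item If $i_r\in Z\setminus\{i\}$, the germ of $f_r$ depends only on $w$ and on one form $\nu(y)$.
So $S(|f_r|,y)$ depends only on the sign of $\nu(y)$.

\item If $i_r\in\{i,4,5\}$, the germ of $f_r$ is $b_r+\kappa_rw+\psi_r(y)$ with $\psi_r$ homogeneous, and
$$S(|f_r|,y)=2|\kappa_r|\,\one[b_r=0]\,\one[(\partial_4+\partial_5)\psi_r(y)=0]\, .$$
The operator $\partial_4+\partial_5$ kills functions of $y_4-y_5$.
So for $i_r\in\{4,5\}$ this expression depends only on the sign of $y_{i_r}$.
\end{itemize}

Choose generic points $y'$ and $y''$ with signs $(+,+)$ and $(+,-)$.
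Add the values of $S$ at $\pm y'$, and subtract its values at $\pm y''$.
This kills every function of the sign of a single form, so \eqref{eq:five} gives
$$\sum_{r:\ i_r=i,\ \bar f_r(z^0)=0}2c_r\epsilon_r|\kappa_r|=0\, .$$
The left hand side is the kink of $G_i$ at $z^0$.
Hence $G_i$ is linear on each of the four quadrants cut out by the lines $z_t=z_i$.
Being continuous, it is a sum of two univariate functions, and so it is shallow.

\smallskip
The three steps show that $\max(z_1,z_2,z_3)$ is shallow, which is a contradiction.
\end{proof}

\section{Main theorem on several pivots}\label{sec:many}

\subsection{Terms and their profiles}

We work with gradients, modulo null functions.
Removing a pivot will create a discontinuous factor that depends on a few variables, so we allow such factors from the start.

\begin{defin}
Let $H\subseteq J\subseteq[n]$.
A \textit{term of type $(H,J)$} is a step function $w\,\nabla\relu(f)$, where $w$ is a real-valued step function of $x_J$, and
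$$f=\lambda+\sum_{t\notin J}\sum_{v\in C_t}a_{t,v}\,|x_t-v|\, .$$
Here $\lambda$ is any form, and each $C_t$ is a finite set of forms in $x_H$.
The forms $x_t-v$ are the \textit{edges} of the term.

A \textit{profile} is a map $\rho$ that assigns a pair of real numbers to each index $t$ and each form $v$.
The term \textit{follows} $\rho$ if, for all $t\notin J$ and $v\in C_t$, and for generic $x_J$ with $w\ne0$, the slopes of $x_t\mapsto f$ just to the right and to the left of $v$ are given by $\rho(t,v)$.

The term is \textit{centered} at a section $u$ over $H$ if $C_t=\{u_t\}$ for all $t\notin J$ and, in the coordinates $(x_H,y)$,
\begin{equation}\label{eq:centered}
w=w'(x_H)\,w''(y_{J\setminus H})\, ,\qquad f=\lambda'(y_{J\setminus H})+\sum_{t\notin J}\varphi_t(y_t)\, ,
\end{equation}
with $\lambda'$ linear and each $\varphi_t$ homogeneous.
\end{defin}

The number of terms will not stay small.
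The size of the network enters only through the number of profiles.

\begin{lm}\label{lm:center}
A term of type $(H,J)$ with $|J|\le n-2$ is equivalent to a finite sum of centered terms that follow the same profile, of types $(H,J')$ with $|J'|\le|J|+1$.
\end{lm}

\begin{proof}
By Lemma \ref{lm:brion}, it suffices to treat the localization of the term at one section $u$ over $H$.
Write $w_u$ as a sum of products $w'(x_H)w''(y_{J\setminus H})$ with disjoint supports.
Refine the supports of the $w'$, so that on each of them the forms $u_t-v$ have constant signs, and $f(x_H,0)$ is negative, positive or identically zero.
There we have, for small $y$,
$$f=f(x_H,0)+\lambda'(y_{J\setminus H})+\sum_{t\notin J}\varphi_t(y_t)\, .$$
The function $\varphi_t$ has slopes $\rho(t,u_t)$ if $u_t\in C_t$, and is linear otherwise.

If $f(x_H,0)<0$, the localization is zero.
If $f(x_H,0)>0$, it is $w'w''\nabla f$.
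This is a sum of functions that each involve at most one $y_t$ with $t\notin J$, so it is null.

Suppose that $f(x_H,0)=0$.
If $u_t\notin C_t$ for two indices $t\notin J$, the localization is invariant along a line in these two coordinates, so it is null.
Otherwise, we add the only such index to $J$, if there is one, and obtain a centered term.
\end{proof}

\subsection{Cancellation of centered terms}

For $M$ profiles and integers $d\geq1$ and $0\le h\le d$, set
\begin{equation}\label{eq:q}
\begin{gathered}
\Psi=M(4d+6)(2n+1)^d\, ,\qquad z=d+1+\lfloor\log_{3/2}\Psi\rfloor\, ,\\
q(h,d)=3d+5+h(d+1)(z+h)\, .
\end{gathered}
\end{equation}

\begin{prop}\label{prop:rigid}
Let $n\geq4d+5$, and let $\phi$ be a step function defined by forms in at most two variables each.
Suppose that $\phi$ is equivalent to a sum of centered terms, each of a type $(H,J)$ with $|H|=h$ and $|J|\le d$, and each following one of $M$ profiles.

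Fix $H$, and a section $u$ over $H$ such that each $x_i$ with $i\in H$ appears in at least $q(h,d)$ of the forms $u_t$.
Then the sum $g$ of the terms that have this set $H$ and are centered at $u$ is null.
\end{prop}

\begin{proof}
Suppose that $g$ is not null.
By Lemma \ref{lm:null}, there is a flag $L_H$ in $x_H$ whose pairing with $g$ is a non-null step function $\bar g$ of the $m=n-h$ variables $y$.
It is a combination of functions $w''\nabla\relu(f)$ as in \eqref{eq:centered}.

\smallskip
\textit{Step 1: a flag whose last form involves almost all variables.}
Choose $j$ such that the component $\bar g_j$, which is the corresponding combination of the functions $w''\one[f>0]\,\partial f/\partial y_j$, is not null.
Let $\pi_t$ be the projection that deletes $y_t$ from a form.
Call $t$ \textit{free} for a flag if all its spaces $U_a$ are stable under $\pi_t$.
Without changing these spaces, we may assume that for each free $t$ the form $y_t$ belongs to the flag, and that no other form of the flag involves $y_t$.

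Among the flags $L$ with $\langle\bar g_j,L\rangle\neq0$, take one with the fewest free indices.
Suppose that $t$ is free and that $y_t$, in position $a$, is followed by $\ell$.
Lemma \ref{lm:exchange} replaces this pair by $(\ell,y_t+c\ell)$.
Only $U_{a+1}$ changes, and its old value is $\pi_t(U_a)$.
So every index that is free for the new flag was free for the old one.
If $c\neq0$ then $t$ is no longer free, so minimality forces $c=0$.
Thus we can move free coordinates to the end of the flag.

We claim that at most $d+1$ indices are free.
Otherwise, move a set $X$ of $d+1$ free indices, with $j\notin X$, to the end.
For each $f$ as in \eqref{eq:centered}, the part of $\nabla f(p_\sigma)$ outside $X$ does not depend on the last $d+1$ signs.
If this part is non-zero, it determines the sign of $f(p_\sigma)$.
If it is zero, then $\partial f/\partial y_j=0$.
So $\one[f>0]\,\partial f/\partial y_j$ does not depend on the last $d+1$ signs, while $w''$ depends on at most $d$ of them.
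The pairing therefore vanishes, a contradiction.

The function $\bar g_j$ is a combination of indicators of cones.
Each cone is cut out by coordinates, by forms in $y_{J_0}$ for some set $J_0$ of size at most $d$, and by one further form $\eta$, which is a gradient of some $f$.
One of these cones has a non-zero pairing with $L$, so we may choose the forms of $L$ among those that define it.
The form $\eta$ must be used, since otherwise all indices outside $J_0$ would be free.

Delete from $\eta$ the coordinates that come after it in $L$.
Every $t\notin J_0$ with $\eta_t=0$ is then free, so there are at most $d+1$ such indices.
Now move $\eta$ to the end with Lemma \ref{lm:exchange}.
This adds to $\eta$ multiples of later forms, which leaves its non-zero coefficients outside $J_0$ unchanged.
We obtain
\begin{equation}\label{eq:start}
\langle g,(L_H,\omega_0,\eta)\rangle\neq0\, ,
\end{equation}
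where $\omega_0$ is a list of $m-1$ forms, each a coordinate or a form in $y_{J_0}$.

At least $m-d-1$ coordinates $y_t$ with $t\notin J_0$ occur in $\omega_0$.
Let $R_0$ index the first $2d+3$ of them, and let $R$ index the others.
Then $\eta_t\neq0$ for at least $d+2$ indices $t\in R_0$, and at most $3d+4$ of the $y$-variables lie outside $R$.

\smallskip
\textit{Step 2: a polynomial identity.}
For $\theta\in\R^R$, let $\eta^\theta$ be the form $\eta$ with its coefficients on $R$ replaced by $\theta$.
Let $\omega$ be any reordering of $\omega_0$ obtained by repeatedly moving coordinates indexed by $R$ to the end.
We consider the flags $(L_H,\omega,\eta^\theta)$.
We index the signs $\sigma$ by the forms of $L_H$ and $\omega$, and write $\sigma_t$ for the sign attached to $y_t$.

Call a non-zero form \textit{short} if it involves at most $d+1$ of the variables $y$.
The forms that define $\phi$ are short.
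So are the edges of all terms, and the forms that define their factors $w$.

Expand a short form $\ell$ in the flag.
Its coefficient $c$ on $\eta^\theta$ does not depend on $\theta$, and only its coefficients on the $y_t$ with $t\in R$ can depend on $\theta$.
If $c=0$, none of them does.
If $c\neq0$, then $\ell$ has a non-zero coefficient on some $y_t$ with $t\in R_0$, and these coordinates precede those of $R$.
We conclude the following.

\begin{itemize}
\item[(a)] The level and the sign of a short form do not depend on $\theta$, and its level is never the last one.
\item[(b)] If its level is that of $y_t$ with $t\in R$, then it involves $x_t$, and it is a combination of $y_t$ and later forms of $\omega$.
\end{itemize}

By (a), each term $\tau=w\,\nabla\relu(f)$ has well defined values $w_\sigma$ and $\nabla f_\sigma$, independent of $\theta$ and of the last sign.
The last sign affects $\tau$ only if $\nabla f_\sigma=\kappa\eta^\theta$ with $\kappa\neq0$, and the resulting jump is $w_\sigma|\kappa|\eta^\theta$.
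Define
$$P_\omega(\tau)=\sum_{\sigma}\Big(\prod\sigma\Big)\,w_\sigma\,|\kappa|\prod_{t\in R}T_t^{\theta_t}\, ,$$
where the sum runs over those $\sigma$ for which $\nabla f_\sigma=\kappa\eta^\theta$ for some $\kappa\neq0$ and some $\theta$.
Both $\kappa$ and $\theta$ are determined by $\sigma$.
Extend $P_\omega$ additively to sums of terms.

The coefficient of $T^\theta$ in $P_\omega(\tau)$, multiplied by $\eta^\theta$, is $\langle\tau,(L_H,\omega,\eta^\theta)\rangle$.
By (a), $\phi$ pairs to zero with all these flags.
Therefore
\begin{equation}\label{eq:total}
\sum_\tau P_\omega(\tau)=0\quad\text{for every }\omega\, ,\qquad\text{whereas}\qquad P_{\omega_0}(g)\neq0
\end{equation}
by \eqref{eq:start}.
The terms that have the same set $H$ but another center contribute zero, by Lemma \ref{lm:brion} and \eqref{eq:concat}.
If $h=0$, this is already a contradiction, so assume that $h\geq1$.

\smallskip
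\textit{Step 3: the terms of $g$.}
Let $\tau$ be a term of $g$, of type $(H,J)$ and with profile $\rho$.
Write $\rho(t,u_t)=(a_t,b_t)$.
There is an index $t_0\in R_0\setminus J$ with $\eta_{t_0}\neq0$, and $\kappa\eta_{t_0}$ is $a_{t_0}$ or $b_{t_0}$.
So each profile allows at most $2|R_0|=4d+6$ values of $\kappa$.
By (b), a sign $\sigma_t$ with $t\in R\setminus J$ affects only the slope of $\varphi_t$.
Hence
\begin{equation}\label{eq:shape}
P_\omega(\tau)=\sum_\kappa Q_{\omega,\kappa}\prod_{t\in R\setminus J}\big(T_t^{a_t/\kappa}-T_t^{b_t/\kappa}\big)\, ,
\end{equation}
where $Q_{\omega,\kappa}$ involves only the variables indexed by $J\cap R$.
Moreover, this polynomial does not depend on the positions in $\omega$ of the $y_t$ with $t\in R\setminus J$.

Let $D=d+1$.
By \eqref{eq:q} and Lemma \ref{lm:good}, there are $z$ disjoint sets $W\subseteq R$, each of size $hD$, such that $\prod_{i\in H}x_i^D$ has a non-zero coefficient in $\prod_{t\in W}u_t$.
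We call them \textit{blocks}.
Write $\omega^W$ for the result of moving the coordinates of a block $W$ to the end of $\omega$.

Given distinct blocks $W_1,\dots,W_e$ and $S\subseteq[e]$, let $\omega_S$ be obtained from $\omega_0$ by moving the blocks $W_a$ with $a\in S$, in increasing order of $a$.
Put
$$P=\sum_{S\subseteq[e]}(-1)^{|S|}P_{\omega_S}(g)\, .$$
A term contributes zero to $P$ unless its set $J$ meets all of $W_1,\dots,W_e$.
So $P=0$ when $e>d$, while $P\neq0$ when $e=0$.
Take a longest sequence with $P\neq0$.
Each of the at least $z-d$ unused blocks $W$ then satisfies
\begin{equation}\label{eq:moved}
P=\sum_{S\subseteq[e]}(-1)^{|S|}P_{\omega_S^W}(g)\, .
\end{equation}

Group the summands \eqref{eq:shape} of $P$ according to $\rho$, $\kappa$ and $J\cap R$.
Then Lemma \ref{lm:pure} applies, with $\Psi$ as in \eqref{eq:q}.
It gives an unused block $W$, and an elimination $\Phi_0$ of the variables outside $W$, such that $\Phi_0P=c\prod_{t\in W}(T_t^{\alpha_t}-T_t^{\beta_t})\neq0$.

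Write $u_t=\sum_{i\in H}u_{t,i}x_i$, and define a linear functional by
$$\Phi_1\Big(\prod_{t\in W}T_t^{\theta_t}\Big)=\prod_{i\in H}\Big(\sum_{t\in W}u_{t,i}\theta_t\Big)^D\, .$$
The right hand side has degree $|W|$ in $\theta$, and $\Phi_1\Phi_0P$ is $c$ times its difference in each of the $|W|$ variables.
So $\Phi_1\Phi_0P$ equals $c\,(D!)^h\prod_{t}(\alpha_t-\beta_t)$ times the coefficient of $\prod_ix_i^D$ in $\prod_{t\in W}u_t$.
In particular,
\begin{equation}\label{eq:nonzero}
\Phi_1\Phi_0P\neq0\, .
\end{equation}

\smallskip
\textit{Step 4: the terms with other pivots.}
Let $\tau$ have type $(H',J)$ with $H'\neq H$, and pick $i\in H\setminus H'$.
Let $\omega$ end with the block $W$.
We claim that $\Phi_1\Phi_0P_\omega(\tau)=0$.

Fix all signs except $\sigma_W=(\sigma_t)_{t\in W}$.
By (b), the edges whose sign depends on $\sigma_W$ are forms in $y_W$.
So $\nabla f_\sigma$ is an affine function of $\sigma_W$, and only its coefficients on $y_W$ vary.
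Thus either no choice of $\sigma_W$ contributes to $P_\omega(\tau)$, or all of them do, with the same $\kappa$ and the same $\theta_t$ for $t\notin W$.
In the latter case, each sum $\sum_{t\in W}u_{t,i'}\theta_t$ with $i'\in H$ is affine in $\sigma_W$.

For an edge $\ell=\sum_{t\in W}\ell_ty_t$, the number $-\sum_tu_{t,i}\ell_t$ is the coefficient of $x_i$ in $\ell$.
Since $i\notin H'$, an edge of $\tau$ that involves $x_i$ has all its other variables in $H'\subseteq J$.
By (b), the sum for $i'=i$ therefore depends only on the $\sigma_t$ with $t\in J$.
The same holds for $w_\sigma$.

It follows that $w_\sigma\prod_{i'\in H}(\sum_tu_{t,i'}\theta_t)^D$, as a function on $\{\pm1\}^W$, has degree at most $d+(h-1)D<|W|$.
Its sum against $\prod_{t\in W}\sigma_t$ vanishes, which proves the claim.

\smallskip
By \eqref{eq:total} and this claim, $\Phi_1\Phi_0P_\omega(g)=0$ for every $\omega$ that ends with $W$.
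Together with \eqref{eq:moved}, this contradicts \eqref{eq:nonzero}.
\end{proof}

\subsection{Removing the pivots}

\begin{proof}[Proof of Theorem \ref{thm:many}]
By Lemmas \ref{lm:restrict} and \ref{lm:germ}, we may assume that \eqref{eq:germ} holds for a Lov\'asz function of degree $\delta$ in $\delta$ variables.
Set the last variable to zero, put $n=\delta-1$, and call the resulting function $F$.

First, $\nabla F$ is not null.
Indeed, each maximum of a proper subset of $0,x_1,\dots,x_n$ has a gradient that is invariant along a line.
On the other hand, the derivative of $\max(0,x_1,\dots,x_n)$ with respect to $x_n$ pairs to $\pm1$ with the flag $(x_1,\dots,x_n)$.

Let $M=s(s^2+1)^k$.
Define $d_k=k+1$, and $d_{h-1}=d_h+q(h,d_h)$ for $h=k,\dots,1$.
We claim that $n<4d_0+5$.
Suppose otherwise.
We show, by descending induction on $h$, that $\nabla F$ is equivalent to a sum of centered terms with $|H|=h$ and $|J|\le d_h$, which follow at most $M$ profiles.

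For $h=k$, we discard the shallow summand of \eqref{eq:germ}, whose gradient is null.
Enlarge each $K_r$ to size $k$.
The forms of $E_r$ that involve a variable $x_t$ outside $K_r$ are multiples of forms $x_t-v$, with $v$ a form in $x_{K_r}$.
There are at most $s$ such forms $v$, and their differences cut $\R^{K_r}$ into at most $(s^2+1)^k$ regions.
Each region determines the order of the breakpoints in every $x_t$, and hence one profile.
After a further subdivision that makes the other $|\ell|$ linear, $\nabla\relu(f_r)$ becomes a sum of terms of type $(K_r,K_r)$ that follow these profiles.
Now apply Lemma \ref{lm:center}.

Assume the statement for some $h\geq1$.
By Proposition \ref{prop:rigid}, we may discard all terms whose center involves each $x_i$, for $i\in H$, at least $q(h,d_h)$ times.
In a remaining term, some $x_i$ with $i\in H$ appears in fewer than $q(h,d_h)$ of the forms $u_t$.
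Add these indices $t$ to $J$, and split $w$ according to the signs of the corresponding $y_t$, so that these $\varphi_t$ become linear.
This gives terms of type $(H\setminus\{i\},J')$ with $|J'|<d_{h-1}$, which follow the same profile.
Lemma \ref{lm:center} completes the induction.

For $h=0$ there is only one section, and the condition on it in Proposition \ref{prop:rigid} is empty.
So $\nabla F$ is null.
This contradiction proves the claim.

It remains to bound $d_0$.
Let $\Lambda=\log(s\delta)$.
For $d>k$ we have $\log\Psi=O(d\Lambda)$, so \eqref{eq:q} gives $d_{h-1}\le C_1k\Lambda\,d_h^2$ for an absolute constant $C_1\geq2$.
Thus $C_1k\Lambda\,d_{h-1}\le(C_1k\Lambda\,d_h)^2$, and
$$d_0\le\big(C_1k(k+1)\Lambda\big)^{2^k}\, .$$
Since $\delta\le4d_0+5$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:order}]
A network that sorts computes every order statistic, and these have degree $n$.
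Theorem \ref{thm:many} gives $\log(sn)\geq n^{1/2^k}/(Ck^2)$, which implies both claims.
\end{proof}

\begin{rem}\label{rem:open}
The bound on the pivots is used to write the local cones of a neuron in the separable form \eqref{eq:centered}.
A neuron with input $\sum_{t,t'}\relu(x_t+x_{t'}-2x_1)$ has no small pivot set, and our argument does not apply to networks that contain such neurons.
In particular, we do not improve the quadratic bound of \cite{Saf1} for unrestricted networks.

In the network of \cite{Zim}, the spine of each caterpillar is a pivot set, and its length grows with $n$.
We do not know whether some fixed number $k\geq2$ of pivots suffices to compute the maximum for all $n$.
Theorem \ref{thm:one} shows that $k=1$ does not.
\end{rem}

\end{document}
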